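\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Primitive equivalence as a change of one generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Drinen and Sieben that primitively
equivalent row-finite graphs, with or without sinks, have isomorphic
$C^*$-algebras. In a suitable presentation, a primitive transfer multiplies
one generator by a partial isometry built from the others, and multiplying by
the adjoint undoes this. The same method gives the isomorphism of the graph
groupoids.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
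\section{Introduction}
%----------------------------------------------------------------------

Cuntz and Krieger \cite{CK} attached to a finite 0-1 matrix a $C^*$-algebra
with one generating partial isometry for each row. Kumjian, Pask, and Raeburn
\cite{kpr} extended the construction to row-finite directed graphs, using one
projection for each vertex and one partial isometry for each edge. For graphs
without sinks, the same algebra comes from the path groupoid of Kumjian, Pask,
Raeburn, and Renault \cite{kprr}.

In \cite{efw} Enomoto, Fujii, and Watatani introduced a row operation, the
primitive transfer, and proved that it preserves the algebra of a finite graph
which has no sinks or sources and in which every cycle has an exit. Drinen and
Sieben \cite{ds} proved this for all row-finite graphs. They build a map of
path groupoids, check that it is injective, surjective, continuous and open,
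and then deal with sinks by attaching infinite tails. Sieben \cite{sieben}
showed that it is enough to consider transfers involving two rows.

The shortest proof we know in the literature treats that two-row operation,
with multiple edges allowed, under the name \emph{shift}. It is due to Abrams,
\'Anh, Louly, and Pardo \cite[Theorem 2.3 and Corollary 2.5]{aalp}. They verify
the Cuntz-Krieger relations for a new family of edge generators, prove
surjectivity, and obtain injectivity from the gauge-invariant uniqueness
theorem applied to a modified circle action. More recently de Castro, Hajac,
Lowiel, and Pacheco \cite[Lemma 5.18 and Theorem 5.19]{chlp} studied more
general shifts and constructed the inverse map, checking its relations by
cases.

In Section~\ref{sec-primeq} we prove the theorem of Drinen and Sieben directly
from the definition of the graph algebra. We first add together the edge
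generators at each vertex, which brings back the generators of Cuntz and
Krieger. A primitive transfer, however many rows it involves, is then a single
substitution $T=T'W$, with inverse $T'=TW^*$. The relations hold in both
directions because partial isometries with matching projections can be
composed. The proof has no cases, and it needs no uniqueness theorem, circle
action, groupoid, tails, or reduction to two rows. In
Section~\ref{sec-groupoids}, which is not needed for the theorem, a similar
substitution recovers the groupoid isomorphism of \cite{ds}.

The isomorphisms themselves are the known ones, and our contribution is only
the shorter proof. The substitution imitates a Nielsen transformation of a
free group. Viewing a graph algebra as the result of freely adjoining one
isomorphism for each vertex which is not a sink is an idea used for Leavitt
path algebras by Ara, Moreno, and Pardo \cite{amp}, following Bergman
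\cite{bergman}. We know \cite{efw} only at second hand. Since that paper
concerns Cuntz-Krieger algebras, the substitution may well occur there for
finite matrices.

%----------------------------------------------------------------------
\section{Preliminaries}
%----------------------------------------------------------------------

As in \cite{ds}, graphs are countable and directed, and may have loops but not
multiple edges. We do not need them to be connected. A graph $E$ with vertex
set $V$ is thus described by its vertex matrix $B$, a $V\times V$ matrix of 0's
and 1's. We identify the $v$-th row of $B$ with the set
\[
B_v=\{w\in V\mid \text{there is an edge from $v$ to $w$}\}.
\]
The graph is \emph{row-finite} if every $B_v$ is finite, and $v$ is a
\emph{sink} if $B_v$ is empty.

For row-finite $E$, the algebra $C^*(E)$ of \cite{kpr} is the universal
$C^*$-algebra generated by mutually orthogonal projections $P_v$ ($v\in V$)
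and partial isometries $S_{vw}$ ($v\in V$, $w\in B_v$) such that
\begin{equation}\label{eq-ck}
S_{vw}^*S_{vw}=P_w,\qquad
\sum_{w\in B_v}S_{vw}S_{vw}^*=P_v\quad\text{if $v$ is not a sink.}
\end{equation}
For a finite set $X\subseteq V$ put $P(X)=\sum_{w\in X}P_w$.

If $Q$ and $R$ are projections in a $C^*$-algebra, we write $T:Q\to R$ to mean
that $T^*T=Q$ and $TT^*=R$. In that case $TQ=T=RT$, and the usual rules for
partial isometries follow at once:
\begin{enumerate}
\item[(a)] If $T:Q\to R$ and $U:R\to R'$, then $T^*:R\to Q$ and $UT:Q\to R'$.
\item[(b)] If $T_i:Q_i\to R_i$ for $i=1,\dots,n$, the $Q_i$ are mutually
orthogonal, and the $R_i$ are mutually orthogonal, then
$\sum T_i:\sum Q_i\to\sum R_i$.
\end{enumerate}
Recall also that finitely many projections whose sum is a projection are
mutually orthogonal.

%----------------------------------------------------------------------
\section{Primitive Equivalence}
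\label{sec-primeq}
%----------------------------------------------------------------------

To write a 0-1 row as a sum of 0-1 rows is to partition the corresponding set.
The definition in \cite[Section 3]{ds} can therefore be stated as follows.

\begin{defn}
Let $E$ and $F$ be graphs on $V$ with vertex matrices $B$ and $C$. We call $F$
a \emph{primitive transfer} of $E$ at $p\in V$ if $C_v=B_v$ for all $v\ne p$,
and there are finite sets $K,M\subseteq V$ such that $p\notin M$, no vertex of
$M\cup\{p\}$ is a sink of $E$, and
\begin{equation}\label{eq-transfer}
B_p=K\sqcup\bigsqcup_{m\in M}B_m,\qquad C_p=K\sqcup M,
\end{equation}
where $\sqcup$ denotes a union of disjoint sets. \emph{Primitive equivalence}
is the equivalence relation generated by primitive transfers and relabelings
of the vertices.
\end{defn}

Note that a graph and its primitive transfer have the same sinks, and that if
either is row-finite then so is the other.

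\begin{ex}
Let
\[
B=\begin{pmatrix}1&1&1\\1&0&1\\0&1&0\end{pmatrix}
\quad\text{and}\quad
C=\begin{pmatrix}0&1&1\\1&0&1\\0&1&0\end{pmatrix}.
\]
Since $B_1=B_2\sqcup B_3$, the graph of $C$ is a primitive transfer of the
graph of $B$, with $p=1$, $K=\emptyset$ and $M=\{2,3\}$. Thus the sets $B_m$
may contain $p$ and may meet $M$. Neither possibility needs separate treatment
below.
\end{ex}

\begin{lem}\label{lem-vertex}
If $E$ is row-finite, then $C^*(E)$ is the universal $C^*$-algebra generated by
mutually orthogonal projections $P_v$ $(v\in V)$ and one partial isometry
$T_v:P(B_v)\to P_v$ for each vertex $v$ which is not a sink.
\end{lem}

\begin{proof}
Given a family satisfying \eqref{eq-ck}, put $T_v=\sum_{w\in B_v}S_{vw}$. Then
$T_v:P(B_v)\to P_v$ by (b), and $T_vP_w=S_{vw}$ for $w\in B_v$. Conversely,
given the $P_v$ and $T_v$, put $S_{vw}=T_vP_w$ for $w\in B_v$. Then
\[
S_{vw}^*S_{vw}=P_wP(B_v)P_w=P_w,\qquad
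\sum_{w\in B_v}S_{vw}S_{vw}^*=T_vP(B_v)T_v^*=P_v,
\]
and $\sum_{w\in B_v}S_{vw}=T_v$. So the two substitutions are mutually inverse,
and the two presentations define the same algebra.
\end{proof}

\begin{thm}[Drinen and Sieben]\label{thm-main}
Let $E$ be a row-finite graph, possibly with sinks. Then $C^*(E)\cong C^*(F)$
for every graph $F$ primitively equivalent to $E$.
\end{thm}

\begin{proof}
We may assume that $F$ is a primitive transfer of $E$ at $p$. Present both
algebras as in Lemma~\ref{lem-vertex}. The presentations share all the $P_v$
and all the $T_v$ with $v\neq p$, together with their relations. Each has one
more generator, subject to no condition except
\[
T:P(B_p)\to P_p\ \text{ in } C^*(E),\qquad
T':P(C_p)\to P_p\ \text{ in } C^*(F).
\]
Since $p\notin M$, the element
\[
W=\sum_{k\in K}P_k+\sum_{m\in M}T_m
\]
is a sum of shared generators, and in either algebra $W:P(B_p)\to P(C_p)$ by
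\eqref{eq-transfer} and (b). By (a),
\[
T'W:P(B_p)\to P_p,\qquad TW^*:P(C_p)\to P_p.
\]
Hence there are $*$-homomorphisms $\Phi:C^*(E)\to C^*(F)$ and
$\Psi:C^*(F)\to C^*(E)$ which preserve the shared generators and satisfy
$\Phi(T)=T'W$ and $\Psi(T')=TW^*$. They are mutually inverse, because
\[
\Psi\Phi(T)=TW^*W=T,\qquad \Phi\Psi(T')=T'WW^*=T'.\qedhere
\]
\end{proof}

\begin{rem}
Write $S'_{vw}$ for the edge generators of $C^*(F)$. For $m\in M$ and
$j\in B_m$ we have
\[
\Phi(S_{pj})=T'WP_j=S'_{pm}S'_{mj},\qquad
\Psi(S'_{pm})=TT_m^*=\sum_{i\in B_m}S_{pi}S_{mi}^*,
\]
and $\Phi(S_{vw})=S'_{vw}$ for every other edge of $E$. When $M$ has one
element, $\Phi$ is therefore the map of \cite{aalp}.
\end{rem}

%----------------------------------------------------------------------
\section{Groupoids}
\label{sec-groupoids}
%----------------------------------------------------------------------

On the way to Theorem~\ref{thm-main}, Drinen and Sieben show that the path
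groupoids are isomorphic. In this section we obtain that result too by a change
of generators.

Let $\sigma:X\to X$ be a local homeomorphism. Its Deaconu-Renault groupoid
\cite{deaconu} is
\[
\mathcal G(X,\sigma)=\{(x,a-b,y)\mid x,y\in X,\ a,b\ge0,\ \sigma^ax=\sigma^by\}.
\]
The unit space is identified with $X$, the element $(x,k,y)$ has range $x$ and
source $y$, and $(x,k,y)(y,l,z)=(x,k+l,z)$. A basic open set is obtained by
fixing $a$ and $b$ and confining $x$ and $y$ to given open subsets of $X$. The
map $t(x)=(x,1,\sigma x)$ is continuous.

We regard the infinite path space $E^\infty$ as the set of vertex sequences
$x_0x_1\cdots$ with $x_{i+1}\in B_{x_i}$, with the product topology. If $\sigma$
is the left shift, then $\mathcal G(E^\infty,\sigma)$ is the path groupoid
$\mathcal G_E$ of \cite{kprr}, with the sign convention of \cite{ds}.

The next lemma says that the elements $t(x)$ are free generators. It is the
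standard construction of a cocycle from a function on $X$ (see, for example,
\cite{abce}), with a groupoid in place of a group as the target.

\begin{lem}\label{lem-free}
Let $\mathcal H$ be a topological groupoid with unit space $X$, and let
$g:X\to\mathcal H$ be a continuous map such that $g(x)$ has range $x$ and source
$\sigma x$. Then there is a unique continuous homomorphism
$\mathcal G(X,\sigma)\to\mathcal H$ taking each $t(x)$ to $g(x)$.
\end{lem}

\begin{proof}
Put $g_0(x)=x$ and $g_a(x)=g(x)g(\sigma x)\cdots g(\sigma^{a-1}x)$, and define
$t_a$ likewise. If $\sigma^ax=\sigma^by$ then $(x,a-b,y)=t_a(x)t_b(y)^{-1}$, so
the only candidate is
\[
(x,a-b,y)\mapsto g_a(x)g_b(y)^{-1}.
\]
Raising both $a$ and $b$ by one inserts the unit
$g(\sigma^ax)g(\sigma^by)^{-1}$, so this is well defined. By raising exponents,
any composable pair can be written as $(x,a-b,y)$, $(y,b-c,z)$ with
$\sigma^ax=\sigma^by=\sigma^cz$, so the map is multiplicative. The formula is
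continuous on the open set determined by each pair $a,b$.
\end{proof}

\begin{prop}[Drinen and Sieben]
Primitively equivalent row-finite graphs $E$ and $F$ have isomorphic
topological groupoids $\mathcal G_E$ and $\mathcal G_F$.
\end{prop}

\begin{proof}
Again we may assume that $F$ is a primitive transfer of $E$ at $p$. Put
$Y=F^\infty$ and $D=\{y\in Y\mid y_0=p,\ y_1\in M\}$. The set $D$ is clopen, and
$\sigma(D)\cap D=\emptyset$ because $p\notin M$.

We use the map of paths $h:E^\infty\to Y$ from \cite{ds}: wherever $p$ is
followed by a vertex $j\notin K$, insert between them the unique $m\in M$ with
$j\in B_m$. By \eqref{eq-transfer} and $p\notin M$, its inverse deletes every
term in $M$ which immediately follows a $p$. Both maps are continuous, since
$2n$ terms of the input determine $n$ terms of the output. An insertion is made
after $x_0$ exactly when $h(x)\in D$, so $\tau=h\sigma h^{-1}$ equals $\sigma^2$
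on $D$ and $\sigma$ off $D$. As $h$ identifies $\mathcal G_E$ with
$\mathcal G(Y,\tau)$, it remains to compare $\mathcal G(Y,\tau)$ with
$\mathcal G(Y,\sigma)=\mathcal G_F$.

Let $u(y)=(y,1,\tau y)$ and $t(y)=(y,1,\sigma y)$ be their respective
generators. For $y\in D$ we have $\tau y=\sigma^2y=\tau\sigma y$. So
Lemma~\ref{lem-free} gives continuous homomorphisms in both directions which
exchange $u(y)$ and $t(y)$ for $y\notin D$, and which satisfy
\[
u(y)\mapsto t(y)\,t(\sigma y),\qquad t(y)\mapsto u(y)\,u(\sigma y)^{-1}
\qquad\text{for } y\in D.
\]
In these formulas $\sigma y\notin D$, so $t(\sigma y)$ and $u(\sigma y)$ are
exchanged. Both composites therefore fix every generator, and by the uniqueness
in Lemma~\ref{lem-free} they are the identity maps.
\end{proof}

\end{document}
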